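\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Even cycles of $K_{3,3,1,1}$]{Conway-Gordon type theorem for even cycles of $K_{3,3,1,1}$ and unknotted Hamiltonian cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an integral Conway-Gordon type formula for $K_{3,3,1,1}$ involving only $6$-cycles and Hamiltonian cycles. It implies that every spatial $K_{3,3,1,1}$ has a nontrivial knot of length $6$ or $8$. Neither length can be dropped: we show that there is a spatial $K_{3,3,1,1}$ all of whose $324$ Hamiltonian knots are trivial. This answers a question of Foisy and Ludwig in the negative.
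\end{abstract}

\maketitle

\section{Introduction}

All embeddings are piecewise linear. For a graph $G$, let ${\rm SE}(G)$ be the set of its embeddings in ${\mathbb R}^{3}$ and $\Gamma_{k}(G)$ the set of its $k$-cycles. The image of a cycle through all the vertices is a {\it Hamiltonian knot}. We write $\lk$ for the linking number and $a_{2}$ for the second coefficient of the Conway polynomial.

From now on $G=K_{3,3,1,1}$ and $\Gamma_{k}=\Gamma_{k}(G)$. The graph $G$ consists of a $K_{3,3}$ with {\it black} vertices $a,b,c$ and {\it white} vertices $1,2,3$, and two vertices $x,y$ adjacent to all the others. Paths and cycles are written as words in the vertices.

Conway and Gordon \cite{CG83} proved that the sum of $a_{2}$ over the Hamiltonian knots of a spatial $K_{7}$ is odd. Kohara and Suzuki \cite{KS92} found that the analogue for $G$ fails, and gave an embedding of $G$ whose only nontrivial knot is a Hamiltonian trefoil. Foisy \cite{F02} showed that every spatial $G$ nevertheless contains a nontrivial knot. Hashimoto and Nikkuni obtained an integral formula with the following consequence.

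\begin{Theorem}\label{HN}{\rm (Hashimoto-Nikkuni \cite{HN14})}
There is a set $\Gamma\subset\Gamma_{5}\cup\Gamma_{6}\cup\Gamma_{7}$, containing cycles of all three lengths, such that every $f\in{\rm SE}(G)$ satisfies
\[
\sum_{\gamma\in\Gamma_{8}}a_{2}(f(\gamma))-\sum_{\gamma\in\Gamma}a_{2}(f(\gamma))\ge1.
\]
\end{Theorem}

They deduced that a rectilinear spatial $G$ has a nontrivial Hamiltonian knot. Foisy and Ludwig \cite[Question 5.8]{FL09} had asked whether this holds for every embedding. As far as we know, that question has remained open; see also \cite{AMT,HN14}, and \cite{FMMNN} for a survey of such formulae.

Our first aim is to remove the cycles of odd length from Theorem \ref{HN}. Let $\Gamma_{8}'$ be the set of Hamiltonian cycles on which $x$ and $y$ are not antipodal. For $\gamma\in\Gamma_{6}$ put
\[
m(\gamma)=\begin{cases}
4&\text{if $\gamma$ contains neither $x$ nor $y$},\\
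2&\text{if $\gamma$ contains just one of $x,y$, or has the form $xa1yb2$},\\
1&\text{if $\gamma$ contains the edge $xy$, or has the form $xay1b2$},\\
0&\text{otherwise},
\end{cases}
\]
where forms are taken up to automorphisms of $G$. Let $G^{1}$ be the subgraph $K_{4,4}$ with parts $\{a,b,c,y\}$ and $\{1,2,3,x\}$, and $G^{2}$ its image under the exchange of $x$ and $y$. Let $\Lambda$ be the set of the $36$ pairs of disjoint cycles lying in $G^{1}$ or in $G^{2}$.

\begin{Theorem}\label{main1}
Let $f\in{\rm SE}(G)$.
\begin{enumerate}
\item With $R(f)\ge0$ the quadratic form in linking numbers given in \eqref{R},
\[
\sum_{\gamma\in\Gamma_{8}'}a_{2}(f(\gamma))-\sum_{\gamma\in\Gamma_{6}}m(\gamma)a_{2}(f(\gamma))
=R(f)+\frac12\sum_{\lambda\in\Lambda}\lk(f(\lambda))^{2}-4.
\]
\item Both sides are at least $1$.
\end{enumerate}
\end{Theorem}

The embedding of Kohara and Suzuki shows that the bound is attained. Our second aim is to show that the $6$-cycles cannot be removed as well, by any formula.

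\begin{Theorem}\label{main2}
There is $f\in{\rm SE}(G)$ such that $f(\gamma)$ is a trivial knot for every $\gamma\in\Gamma_{8}$.
\end{Theorem}

So the question of Foisy and Ludwig has a negative answer. Together with the example in \cite{KS92}, the two theorems give the following.

\begin{Corollary}
Every spatial $K_{3,3,1,1}$ contains a knot with $a_{2}\ne0$ on a cycle of length $6$ or $8$. There is no single $k$ such that every spatial $K_{3,3,1,1}$ has a knotted $k$-cycle.
\end{Corollary}

We prove Theorem \ref{main1} in section 2. In sections 3--5 we find an embedding whose Hamiltonian knots all have $a_{2}=0$. Theorem \ref{main2} then follows from the next result, proved in section 6.

\begin{Theorem}\label{real}
Let $f\in{\rm SE}(G)$, and for each $\gamma\in\Gamma_{8}$ let $K_{\gamma}$ be a knot with $a_{2}(K_{\gamma})=a_{2}(f(\gamma))$. Then some $f'\in{\rm SE}(G)$ satisfies $f'(\gamma)=K_{\gamma}$ for all $\gamma\in\Gamma_{8}$.
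\end{Theorem}

Section 7 contains an application to rectilinear embeddings.

\begin{Remark}
(1) Summing squares of Simon invariants over subgraphs is the method of Nikkuni \cite{N09} and O'Donnol \cite{OD}. Balanced weights go back to Taniyama \cite{T94}; see also \cite{OT01}. Realizing knot types by local moves spread over several edges is an idea of Taniyama and Yasuhara \cite{TY01}.

(2) Theorem \ref{main1} involves some $6$-cycles which do not occur in Theorem \ref{HN}.

(3) Theorem \ref{main2} is proved by a local-to-global argument, which gives no diagram. We do not know whether every spatial $G$ has a knotted cycle of length at least $7$.
\end{Remark}

\section{Conway-Gordon type formula for $6$-cycles and $8$-cycles}

Each Hamiltonian cycle arises from exactly one of the following nine {\it shapes} by a unique permutation of the black vertices and of the white vertices:
\[
\begin{array}{lll}
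A_{0}=xya1b2c3,&A_{1}=xay1b2c3,&A_{2}=xa1yb2c3,\\
A_{3}=xa1by2c3,&A_{4}=xa1b2yc3,&A_{5}=xa1b2cy3,\\
A_{6}=xa1b2c3y,&B=xa1y2b3c,&B'=ya1x2b3c.
\end{array}
\]
The set $\Gamma_{8}'$ omits the shape $A_{3}$. The Hamiltonian cycles of $G^{1}$ have shapes $A_{6},B$, and those of $G^{2}$ have shapes $A_{0},B'$.

The letters $\beta$ and $\nu$ denote a black and a white vertex, and $\pi$ and $\rho$ denote orderings of the black and of the white vertices. Edges of $K_{3,3}$ are oriented from black to white, and the edges joining $x$ and $y$ to $K_{3,3}$ are oriented towards $K_{3,3}$. For $f\in{\rm SE}(G)$ put
\[
\xi(\pi;\rho)=\sgn\pi\,\sgn\rho\,\lk\bigl(f(x\pi_{1}\rho_{1}),f(y\pi_{2}\rho_{2})\bigr),\qquad
M_{ij}(\beta,\nu)=\sum_{\pi_{i}=\beta,\ \rho_{j}=\nu}\xi(\pi;\rho).
\]
Let $\mu_{i}$ and $\mu_{j}'$ be the vectors of row sums and column sums of $M_{ij}$, and let $L=\sum\xi$. Write $Z=M_{11}$, $Z'=M_{22}$, $S=M_{21}$, $S'=M_{12}$, $Y=Z+Z'$ and $V=Z-Z'$. For a $3\times3$ matrix $X$, let $|X|$ be its Euclidean norm and $X^{\circ}$ its orthogonal projection to the matrices with zero row and column sums. We define
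\begin{equation}\label{R}
R(f)=|V^{\circ}|^{2}+\tfrac12|(Y+S)^{\circ}|^{2}+\tfrac12|(Y+S')^{\circ}|^{2}+\tfrac16d,
\end{equation}
where $d=|\mu_{1}-\mu_{2}|^{2}+|\mu_{1}'-\mu_{2}'|^{2}$.

For an edge $e=\beta\nu$, let $\bar e$ be the $4$-cycle of $K_{3,3}$ disjoint from $e$, oriented so that $Z(e)=\lk(x\beta\nu,\bar e)$. Then $Z'(e)=\lk(y\beta\nu,\bar e)$. Put $C(e)=\lk(x\beta\nu y,\bar e)$ and $C'(e)=\lk(y\beta\nu x,\bar e)$, so that $C+C'=Y$. The three cycles $\bar e$ for the edges at a vertex add up to zero. Hence $C$ has the same row and column sums as $S$, and $C'$ the same as $S'$. Up to sign, the entries of $S,S',C,C'$ are the linking numbers of the pairs in $\Lambda$.

The Simon invariant of $f|_{K_{3,3}}$ is the sum of the signs of the crossings between disjoint edges $\pi_{1}\rho_{1}$ and $\pi_{2}\rho_{2}$, weighted by $\sgn\pi\sgn\rho$. It equals $L$, because the difference is unaffected by crossing changes and is negated by reflection. In particular $L$ is odd. We use the following formula.

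\begin{Proposition}\label{MT}{\rm (Motohashi-Taniyama \cite{MT97})}
For a spatial $K_{3,3}$ with Simon invariant ${\mathcal L}$, the sum of $a_{2}$ over the $6$-cycles minus the sum over the $4$-cycles equals $({\mathcal L}^{2}-1)/8$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{main1}]
(1) Let $\alpha_{k}$ be the sum of $a_{2}$ over the shape $A_{k}$, and $\alpha_{B}$ the sum over $B$ and $B'$. Let $s_{0},s_{1}$ be the sums over the $6$-cycles containing none and exactly one of $x,y$, and $q_{0},q_{1}$ the corresponding sums for $4$-cycles. Let $s_{2},s_{3},s_{4},s_{5}$ be the sums over the forms $xay1b2$, $xa1yb2$, $xa1y2b$, $xya1b2$. By \cite[Lemmas 2.5 and 2.6]{HN14},
\begin{equation}\label{BC}
\begin{aligned}
2(\alpha_{B}+2s_{0}-s_{1}-s_{4})&=|S|^{2}+|S'|^{2}-2,\\
2(\alpha_{0}+\alpha_{6}-4s_{0}-s_{5})&=|C|^{2}+|C'|^{2}-2.
\end{aligned}
\end{equation}

Consider the following subdivisions of $K_{3,3}$ and their images under automorphisms of $G$:
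\begin{enumerate}
\item[(i)] $\{x,b,c\}\times\{1,2,3\}$ ($12$ graphs);
\item[(ii)] the same with the edge $x1$ replaced by $xay1$ ($36$ graphs);
\item[(iii)] $\{x,b,c\}\times\{y,2,3\}$ with the edge $xy$ replaced by $xa1y$ ($18$ graphs).
\end{enumerate}
Summing the cycle side of Proposition \ref{MT} over the three families gives
\[
s_{1}-2q_{1}-4q_{0},\qquad 2\alpha_{1}+2\alpha_{5}+s_{1}-2s_{2}-2q_{1}-12q_{0},\qquad \alpha_{2}+\alpha_{4}+s_{4}-2s_{3}-2q_{1}-2q_{0}.
\]
Rerouting an edge changes the Simon invariant by twice the linking number of the difference of the routes with the opposite $4$-cycle. So the three displayed graphs have Simon invariants
\[
L-2\mu_{1}(a),\qquad L-2\mu_{1}(a)+2V(a,1),\qquad L-2\mu_{1}(a)-2\mu_{2}'(1)+2(Y+S')(a,1).
\]
Put $N=\sum_{i}(|\mu_{i}|^{2}+|\mu_{i}'|^{2})$ for $i=1,2$, and $P=\mu_{1}\cdot\mu_{2}+\mu_{1}'\cdot\mu_{2}'$. The sums of the squared Simon invariants over the families are
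\begin{gather*}
4N-4L^{2},\qquad 4N+16P-12L^{2}+16|V|^{2},\\
10L^{2}-4N-16P+4|Y+S|^{2}+4|Y+S'|^{2}.
\end{gather*}
Take $\frac12{\rm(ii)}+{\rm(iii)}-\frac32{\rm(i)}$ and subtract twice the identity $s_{0}-q_{0}=(L^{2}-1)/8$. This gives
\begin{align*}
&\alpha_{1}+\alpha_{2}+\alpha_{4}+\alpha_{5}-2s_{0}-s_{1}-s_{2}-2s_{3}+s_{4}\\
&\quad=|V|^{2}+\tfrac12|Y+S|^{2}+\tfrac12|Y+S'|^{2}-N-P+L^{2}-2=R(f)-2.
\end{align*}
The last step uses $|X|^{2}=|X^{\circ}|^{2}+\frac13(|\mu|^{2}+|\mu'|^{2})-\frac19t^{2}$ for a matrix with row sums $\mu$, column sums $\mu'$ and total $t$. Adding half of each equation in \eqref{BC} proves (1). It also shows that $R=R(f)$ is an integer.

(2) Each of $S,S',C,C'$ has the odd total $L$. So $I=\frac12(|S|^{2}+|S'|^{2}+|C|^{2}+|C'|^{2})-2$ is a nonnegative integer, and we must show $R+I\ge3$. Assume $I\le2$. Then at least two of the four matrices are, up to sign, matrix units. After a reflection we may take $L=1$.

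Suppose $d=0$. All four matrices then have the row and column sums of one matrix unit $E$. So $(Y+S)^{\circ}$ and $(Y+S')^{\circ}$ differ from $3E^{\circ}$ by integer matrices. Their entries lie in $\frac13+\Z$ and their rows add up to zero, whence $R\ge2$. If $I=0$, both equal $3E^{\circ}$ and $R\ge4$.

Suppose $d>0$. Then $R\ge1$, which settles $I=2$. If $I\le1$, three of the matrices are matrix units, so $d\le4$. As $V\neq0$ has total zero,
\[
|V^{\circ}|^{2}+d/6=|V|^{2}-d/6\ge4/3,
\]
and so $R\ge2$. If $I=0$, then $S=C$ and $S'=C'$ are distinct matrix units, and the two middle terms of \eqref{R} contribute at least $4/3$. Hence $R\ge3$.
\end{proof}

\section{Balanced weights on Hamiltonian cycles}

We recall four facts. In the last two, the {\it sign} of an edge on an oriented cycle is $+1$ if the orientations agree and $-1$ otherwise.

\begin{enumerate}
\item[(W1)] \cite{T95,N00} The Wu invariant of a spatial graph lies in a free abelian group, determines linking numbers linearly, and is negated by reflection. Its values form a coset $\cW$ of the group $W$ generated by the effects $[e,e']$ of positive crossing changes, where $[e,e']=0$ unless $e,e'$ are disjoint. For a vertex not on $e'$, the signed sum of $[e,e']$ over the edges $e$ at that vertex is zero. For a $3$-connected simple graph with first Betti number $b_{1}$, the rank of $W$ is $\frac12(b_{1}^{2}+b_{1}+4|E|-\sum\deg^{2})$.
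\item[(W2)] \cite{MT97,T95} Embeddings with the same Wu invariant are related by delta moves.
\item[(W3)] \cite{Ok90,TY01} A delta move at three points on edges changes $a_{2}$ only for the cycles through all three. Up to a common sign, which we may choose, the change is the product of the signs of the three edges and the sign of the cyclic order of the points.
\item[(W4)] The second difference of $a_{2}$ under two positive crossing changes is the product of the signs of the four edges if the two pairs of points interlace on the cycle, and is zero otherwise.
\end{enumerate}

Let $M$ be the quotient of $\Z^{\Gamma_{8}}$ by the vectors in (W3). The vector $(a_{2}(f(\gamma)))_{\gamma}$ induces a map $\Phi\colon\cW\to M$. If $\Phi$ has a zero, then by (W3) some embedding has $a_{2}=0$ on all Hamiltonian cycles.

By (W4), $\Phi$ is quadratic, and its second difference is a symmetric bilinear map $\cB\colon W\times W\to M$. Since $\Phi(-z)=\Phi(z)$,
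\begin{equation}\label{double}
\Phi(z+2\delta)=\Phi(z)+\cB(2z,\delta)+2\cB(\delta,\delta),\qquad \cB(2z,\delta)\equiv\cB(\delta,\delta)\pmod{2M}.
\end{equation}
After inverting $2$ we have $\Phi(z)=\Phi(0)+\frac12\cB(z,z)$.

A {\it weight} $\omega$ is a function from $\Gamma_{8}$ to an abelian group. It is {\it balanced} if it induces a homomorphism on $M$. We then write $\Phi_{\omega}=\omega\Phi$ and $\cB_{\omega}=\omega\cB$. We regard a weight as nine functions $A_{0},\dots,A_{6},B,B'$ of $(\pi;\rho)$.

Let $\sigma_{ij}$ and $\tau_{ij}$ interchange the $i$th and $j$th black and white arguments, respectively. Put $\sigma=\sigma_{23}$, $\tilde B=\sigma_{13}\tau_{13}B$ and $(rF)(abc;123)=F(bca;231)$. Two automorphisms of $G$ will be used constantly.

The {\it exchange} of $x$ and $y$ swaps $A_{0}$ with $A_{6}$ and $B$ with $B'$, and replaces $A_{1},\dots,A_{5}$ by
\[
\sigma_{23}\tau_{13}A_{1},\quad rA_{4},\quad\sigma_{12}\tau_{23}A_{3},\quad r^{-1}A_{2},\quad\sigma_{13}\tau_{12}A_{5}.
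\]
The {\it colour change} $*=(a1)(b2)(c3)$ replaces $A_{k}$ by $\sigma_{13}\tau_{13}A_{6-k}$ and $B$ by $\sigma_{23}\tau_{23}B'$, and interchanges the two sets of arguments. Each equation below is also used in its images under these symmetries.

Let $\omega$ be balanced. By (W3), the oriented cycles through a directed path of length two, counted with their weights, pass through each edge zero times algebraically. The paths $xya$, $xay$, $yxa$, $cxa$, and the edge $by$ for the paths $3xa$ and $xa1$, give
\begin{gather}
\begin{gathered}(1+\sigma)A_{0},\ (1+\sigma)A_{1},\ (1+\sigma)A_{6},\ B+\tilde B,\ A_{3}-A_{2}-\sigma(A_{4}-A_{5})\\ \text{are alternating in the white arguments,}\end{gathered}\label{alt}\\
3(1+\tau_{13})F=\textstyle\sum_{\tau\in S_{3}}\tau F\qquad(F=A_{0},A_{1},A_{6},B).\label{mid}
\end{gather}
The path $3xa$ with the edges $a1$, $c3$, $y1$, $b1$ gives
\begin{gather}
(1+\sigma)(A_{2}+A_{3}+A_{4}+A_{5})=0,\label{2a}\\
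(1+\tau_{12})(A_{1}+A_{2}+A_{3}+A_{4})=0,\label{2b}\\
(1+\sigma)\bigl(A_{1}-A_{2}+\tau_{12}(A_{3}-A_{4})\bigr)=0,\label{2c}\\
A_{1}+A_{3}+A_{4}+A_{5}=\tau_{12}(A_{1}+A_{2}+A_{4}+A_{5})-\sigma\tau_{12}(A_{1}+A_{2}+A_{3}+A_{5}).\label{2e}
\end{gather}
The path $xa1$ with the edges $y1$, $b1$, $y2$, $b2$ gives
\begin{gather}
(1+\sigma)(1+\tau_{23})(A_{2}+B)=0,\label{3a}\\
(1+\tau_{23})(A_{3}+A_{4}+A_{5}+A_{6}+\tilde B)=0,\label{3b}\\
(1+\sigma)\bigl(A_{3}-A_{4}+B-\tilde B+\tau_{23}(A_{5}-A_{6}+\tilde B)\bigr)=0,\label{3c}\\
\begin{aligned}&A_{2}+A_{4}+A_{5}+A_{6}-B+\tilde B+\tau_{23}B-\sigma(A_{2}+A_{3}+A_{5}+A_{6})\\&\qquad+\sigma\tau_{23}(A_{2}+A_{3}+A_{4}+A_{6}-B-\tilde B)=0.\end{aligned}\label{3e}
\end{gather}
The path $a1b$ with the edge $x2$ shows that the following is symmetric in $a$ and $b$:
\begin{equation}\label{Psi}
\begin{aligned}\Psi={}&(A_{0}+A_{1}+A_{2}+A_{5})(cab;312)+(A_{0}+A_{3}+A_{4}+A_{5})(abc;132)\\&+B'(cab;231)-B'(cab;321).\end{aligned}
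\end{equation}

When $3$ is invertible, averaging over cyclic relabellings splits a weight, or an element of $W$, into parts of {\it type} $(i,j)$ with $i,j\in\{0,1\}$. Here $i=0$ means invariance under the black $3$-cycles, and $i=1$ means that the black average vanishes. The index $j$ has the same meaning for the white vertices. The parts of a balanced weight are balanced. For $j=1$, a function alternating in the white arguments is zero.

In type $(0,0)$ each function $F$ depends only on $(\sgn\pi,\sgn\rho)$. Its four values add up to zero by \eqref{alt}, \eqref{3a} and \eqref{2a}. Put
\[
h=F(++),\qquad u=F(++)+F(-+),\qquad v=F(++)+F(+-),
\]
with the subscript of the shape. The equations become
\begin{equation}\label{uv}
\begin{gathered}
u_{2}+u_{3}+u_{4}+u_{5}=0,\qquad u_{1}=u_{2}+u_{3}-u_{4},\qquad u_{2}+u_{4}=u_{3}+u_{5},\\
v_{1}+v_{2}+v_{3}+v_{4}=0,\qquad v_{5}=v_{3}+v_{4}-v_{2},\qquad v_{B}=v_{3}+v_{4}+v_{5}+v_{6},\\
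u_{6}+3u_{B}=u_{4}+u_{5}-u_{3},\qquad u_{6}-u_{B}=u_{1}+u_{3}-u_{4},
\end{gathered}
\end{equation}
\begin{equation}\label{hh}
\begin{gathered}
3h_{1}+3h_{5}+2(h_{2}+h_{3}+h_{4})=\textstyle\sum_{k=1,2,4,5}v_{k}+\sum_{k=1,2,3,5}(u_{k}+v_{k}),\\
3h_{2}+2(h_{3}+h_{4}+h_{5})+3h_{6}-3h_{B}=2u_{6}+v_{6}-u_{4}-u_{5}-v_{1}-v_{B}.
\end{gathered}
\end{equation}
From \eqref{uv}, and by comparing the first equation of \eqref{hh} with its exchange, we get
\begin{equation}\label{tors}
4(u_{1}-u_{6})=0,\qquad u_{2}+u_{4}=v_{2}+v_{4}.
\end{equation}

Let $K$ be the space of balanced $\Z/2$-valued weights. For $\omega\in K$, the function $\ell_{\omega}(\delta)=\cB_{\omega}(\delta,\delta)$ is linear. The value $\ell_{\omega}([e,e'])$ is the total weight of the cycles through $e$ and $e'$ with either one fixed relative orientation. Put $K_{0}=\{\omega\in K\mid\ell_{\omega}=0\}$. Call a weight {\it reduced} if $A_{0}=A_{6}=0$.

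\begin{Lemma}\label{bip}
Every $\omega\in K$ is the sum of a reduced weight in $K$ and two weights in $K_{0}$ supported on $G^{1}$ and $G^{2}$. If $A_{6}=g(\rho_{2})$ is of type $(0,1)$, the summand on $G^{1}$ can be taken with $B=g(\rho_{2})$.
\end{Lemma}

\begin{proof}
By \eqref{alt} and \eqref{mid}, $A_{6}$ is a sum of a constant, multiples of the two parities, a function of $\rho_{2}$ and a function of $\pi_{2}$.

For a Hamiltonian cycle of $G^{1}$, let $\chi_{x}=1$ if $a,b,c,y$ are met in an even order starting from $x$, and $\chi_{x}=0$ otherwise. In $K_{4,4}$ the numbers of Hamiltonian cycles through an edge, a path of length two, a path of length three, a path of length two and a disjoint edge, and three disjoint edges are $36,12,4,8,12$. For two disjoint edges with given relative orientation the number is $12$ or $8$. All these numbers are divisible by $4$.

Each such configuration is preserved by an automorphism which fixes $x$ and induces a transposition of $\{a,b,c,y\}$. So $\chi_{x}=1$ on exactly half of the cycles through it, and $\chi_{x}\in K_{0}$.

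The same holds for all images of $\chi_{x}$ under ${\rm Aut}(G^{1})$. On the shape $A_{6}$, $\chi_{x}$ is the indicator of $\sgn\pi=1$. On both $A_{6}$ and $B$, $\chi_{x}+\chi_{\nu}$ is the indicator of $\rho_{2}\neq\nu$. These weights and their images give all the functions listed above. The case of $A_{0}$ follows by the exchange.
\end{proof}

\begin{Lemma}\label{mod2}
Let $\omega\in K$ be reduced.
\begin{enumerate}
\item In type $(1,1)$ we have $B=B'=0$, and there is a matrix $H$ with zero row and column sums such that
\begin{gather*}
A_{1}=H(\pi_{1},\rho_{2}),\qquad A_{5}=H(\pi_{2},\rho_{3}),\qquad A_{3}=A_{1}+A_{5},\\
A_{2}=A_{4}=H(\pi_{1},\rho_{3})+H(\pi_{3},\rho_{1}).
\end{gather*}
Moreover $\ell_{\omega}([e',e])=H(e)$ whenever $e\subset K_{3,3}$ and $e'$ is a disjoint edge joining $x$ or $y$ to $K_{3,3}$.
\item In type $(0,1)$ we have $\ell_{\omega}([x1,y3]+[x3,y1])=0$. If also $\omega\in K_{0}$, there are functions $g,g'$ with sum zero such that
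\begin{gather*}
B=g(\rho_{2}),\quad B'=g'(\rho_{2}),\quad A_{1}=A_{5}=0,\\
A_{2}=g(\rho_{3}),\quad A_{4}=g'(\rho_{2}),\quad A_{3}=A_{2}+A_{4}.
\end{gather*}
\item In type $(0,0)$ we have $\ell_{\omega}([x3,y1])=u_{2}+u_{4}$. If this is zero, then $u_{1}=u_{3}=u_{5}$ and $u_{2}=u_{4}=u_{B}=u_{B'}$, likewise for $v$, and
\[
h_{1}+h_{5}=h_{2}+h_{B}=h_{4}+h_{B'}=u_{1}+u_{2}+v_{1}+v_{2}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
In types $(0,1)$ and $(1,1)$, \eqref{alt} and \eqref{mid} show that $B$ is fixed by $\sigma_{13}$ and $\tau_{13}$. In type $(1,1)$ it is also fixed by $\sigma_{12}$, so it vanishes.

(1) The same equations give $A_{1}=H(\pi_{1},\rho_{2})$ and $A_{5}=H'(\pi_{2},\rho_{3})$. By \eqref{2a} and \eqref{2b}, $T=A_{2}+A_{3}+A_{4}$ equals $A_{1}+A_{5}+H''(\pi_{1},\rho_{3})$ for a third matrix $H''$. By \eqref{alt} and \eqref{3e},
\[
A_{2}=\sigma(A_{5}+\tau_{23}T)=H'(\pi_{3},\rho_{1})+H(\pi_{1},\rho_{3})+H''(\pi_{1},\rho_{2}).
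\]
The colour change gives $A_{4}=H(\pi_{3},\rho_{1})+H'(\pi_{1},\rho_{3})+H''(\pi_{2},\rho_{3})$. The exchange fixes $H$ and $H'$, so $rA_{4}$ has the same form as $A_{2}$, possibly with another $H''$. This forces $H''=0$ and $H=H'$.

Summing over the cycles through $xa$ and $b2$, which are listed in Table \ref{tab}, gives $\ell_{\omega}([xa,b2])=H(b2)$. The other cases follow by symmetry.

(2) Put $U_{k}=(1+\sigma)A_{k}$, a function of $\rho$ only. By \eqref{alt}, $U_{1}=0$ and $U_{5}=p(\rho_{3})$ for some $p$ with sum zero. By \eqref{2a}, \eqref{3c} and the exchange, $U_{2}=U_{3}=p(\rho_{1})$ and $U_{4}=p(\rho_{3})$. Hence
\[
\ell_{\omega}([x3,y1])=U_{2}(123)+U_{4}(213)=p(1)+p(3),
\]
which is symmetric in $1$ and $3$.

If $\omega\in K_{0}$ then $p=0$, so $\omega$ does not depend on $\pi$. For any such weight, \eqref{alt} and \eqref{3e} give
\begin{equation}\label{binv}
A_{2}+A_{3}+A_{4}+A_{5}=0,\qquad A_{2}=(1+\tau_{23})A_{5}+\tau_{23}B.
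\end{equation}
Using these, their exchanges and \eqref{2b}, we find $\ell_{\omega}([xa,b2])=A_{5}(213)+A_{5}(231)$. So $A_{5}$ is fixed by $\tau_{23}$, and by the exchange also by $\tau_{13}$. Thus $A_{5}=0$. Now $A_{1}$ is fixed by $\tau_{13}$, and by $\tau_{12}$ because of \eqref{2b}, so $A_{1}=0$. The rest follows from \eqref{binv}.

(3) The value of $\ell_{\omega}$ is computed as in (2). The rest is \eqref{uv}--\eqref{tors} modulo $2$.
\end{proof}

\begin{Lemma}\label{lift}
If $\bar\omega\in K_{0}$ is the reduction modulo $2$ of a balanced $\Z/4$-valued weight $\omega$, then $\bar\omega$ has type $(0,0)$ and satisfies
\[
h_{1}+h_{2}+h_{3}+h_{4}=u_{2}+u_{0},\qquad u_{0}=u_{6},\qquad v_{0}=v_{6},\qquad u_{1}+v_{1}=u_{6}+v_{6}.
\]
\end{Lemma}

\begin{proof}
The part of $\bar\omega$ of type $(1,1)$ is reduced by \eqref{alt} and \eqref{mid}, so it vanishes by Lemma \ref{mod2} (1).

Suppose that $\omega$ has type $(0,1)$. By \eqref{alt} and \eqref{mid}, $\tau_{13}B=-B$ and $\sigma B=B$. The colour change of \eqref{alt} then gives $2(1+\tau_{12})B=0$. So $2B=0$, and likewise $2B'=0$. By Lemmas \ref{bip} and \ref{mod2}, $\bar\omega$ therefore has
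\[
A_{6}=g(\rho_{2}),\quad A_{0}=g'(\rho_{2}),\quad A_{2}=g(\rho_{3}),\quad A_{4}=g'(\rho_{2}),\quad A_{3}=A_{2}+A_{4},
\]
and the other functions vanish. Hence $\Psi(\bar\omega)=g'(2)$.

We have $(1+\sigma)\omega=2\omega'$, where $\omega'\in K$ is independent of $\pi$ and vanishes on $A_{0},A_{1},A_{6},B,B'$. The symmetry of \eqref{Psi} says $\Psi(\bar\omega)=\Psi(\omega')$. For $\omega'$, the function $A_{5}$ depends only on $\rho_{3}$ by \eqref{2b} and \eqref{binv}, and then \eqref{binv} gives $\Psi(\omega')=0$. So $g'=0$, and $g=0$ by the exchange. Type $(1,0)$ follows by the colour change.

In type $(0,0)$, the symmetry of \eqref{Psi} together with \eqref{uv} reads
\[
2(h_{1}+h_{2}+h_{3}+h_{4}+u_{2}+u_{4}+v_{0}+v_{3}+v_{4}+v_{5}+u_{B'}+v_{B'})=0.
\]
Modulo $2$ we have $u_{B'}=u_{2}+u_{0}$ and $v_{B'}=v_{2}+v_{0}$, which gives the first equation. The others follow by comparing it with its images, using $h_{1}+h_{5}=u_{1}+u_{2}+v_{1}+v_{2}$.
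\end{proof}

\section{A distinguished Wu invariant}

Draw $K_{3,3}$ on a sphere with a single crossing $o$, at which $a1$ passes under $b2$. The faces are $ob1$, $oa2$, $oa3b$, $o1c2$, $b3c1$ and $a3c2$. Regard $S^{3}$ as the suspension of this sphere, with $x$ at the top and $y$ at the bottom. Make the edges at $x$ and $y$ vertical, with $xy$ passing through a face $\Delta$. Call this embedding $f_{\Delta}$. We choose the orientation so that $\xi$ is the unit vector at $(abc;123)$.

\begin{Lemma}\label{one}
We have $a_{2}(f_{\Delta}(\gamma))=0$ for every Hamiltonian cycle $\gamma$ avoiding the edge $xy$. The cycles of shape $A_{6}$ with odd $a_{2}$ are as follows:
\[
\begin{array}{c|l}
\Delta&\text{cycles}\\\hline
a3c2&\text{none}\\
oa2&xc1a2b3y\\
o1c2&xa1c2b3y\\
b3c1&xa1c3b2y\\
ob1&xa1c3b2y,\ xa1b2c3y,\ xc3a1b2y
\end{array}
\]
\end{Lemma}

\begin{proof}
The cycle consists of two paths from $x$ to $y$. Both can be made monotone, and the knot is trivial, unless one of them runs along $a1$ and later along $b2$. In that case the skein relation at $o$ gives $a_{2}=\pm1$ if the loop at $o$ separates the ends of this path from the other path, and $a_{2}=0$ otherwise. On the side away from these ends, the six possible loops bound $ob1$, $oa2$, $oa3b$, $o1c2$, $ob1\cup b3c1$ and $oa2\cup a3c2$. None of these regions has a vertex in its interior.
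\end{proof}

By relabelling and reflecting, we obtain every unit vector as a value of $\xi$. The group $W$ of $G-xy=K_{3,3,2}$ has rank $36$ by (W1), so $\xi$ determines the Wu invariant of $G-xy$. Thus, {\it for a reduced balanced weight, $\Phi_{\omega}$ is a function of $\xi$ which vanishes at the unit vectors}. For example, $[xa,b2]$ changes $\xi$ by $(abc;123)-(abc;321)$, and $[yb,a1]$ changes it by $(abc;123)-(abc;132)$.

For an edge $e$ of $K_{3,3}$ put
\[
\theta_{e}=\sum_{\beta}[x\beta,e],\qquad\theta_{e}'=\sum_{\beta}[y\beta,e],\qquad\theta_{e}''=-\sum_{\nu}[x\nu,e].
\]
Then $\theta_{e}-\theta_{e}''=\pm[xy,e]$, so $\theta_{e}$ and $\theta''_{e}$ have the same effect on $\xi$. A superscript $\circ$ denotes the part of type $(1,1)$. Let $z_{0}$ be the Wu invariant of $f_{a3c2}$. With $n(c)=n(3)=-2$ and $n=1$ at the other vertices, define
\[
\eta=\sum_{\beta,\nu}n(\beta)n(\nu)\theta_{\beta\nu}''=9(\theta_{c3}'')^{\circ},\qquad z_{1}=z_{0}+\eta.
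\]

On $G^{1}$, $z_{1}$ agrees with $z_{0}$. On $G^{2}$, the vertex relations give $\eta\equiv[xy,c3]$ modulo $2$, so $z_{1}$ agrees modulo $2W$ with the invariant of $f_{b3c1}$. A half turn about $o$ shows that the colour change takes $f_{a3c2}$ to $f_{b3c1}$. It follows that $*$ fixes $\xi(z_{1})$, and fixes $z_{1}$ modulo $2W$.

All values of $\cB$ needed for reduced weights come from Table \ref{tab}. It lists the Hamiltonian cycles through $xa$ and $b2$ which avoid $xy$, where $(i,j)$ runs over $(1,3)$ and $(3,1)$. Cut such a cycle at a point of $xa$ near $a$ and at a point of $b2$ near $2$. By (W4), it contributes to $\cB([xa,b2],[e,e'])$ exactly when $e$ and $e'$ lie on different arcs, and then it contributes the product of the four signs. The table records the contributions to
\[
\Theta(e)=\cB_{\omega}([xa,b2],\theta_{e}),\qquad\Theta'(e)=\cB_{\omega}([xa,b2],\theta_{e}')
\]
as the coefficients of $e$.

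\begin{table}[ht]
\[
\begin{array}{c|l|l|l}
\text{shape}&\text{cycle}&\Theta&\Theta'\\\hline
A_{1}&xay2bicj&0&bi-b2-ci+cj\\
&xayib2cj&b2-bi&c2-cj\\
&xayic2bj&ci-c2&bj-b2\\
&xayicjb2&b2-bj-ci+cj&0\\\hline
A_{2}&xaiyb2cj&b2&cj-c2\\
&xaiyc2bj&-c2&b2-bj\\
&xaiycjb2&b2-bj+cj&0\\\hline
A_{3}&xa2byicj&0&a2\\
&xaicy2bj&ci&bj-b2\\
&xaicyjb2&b2-bj-ci&0\\\hline
A_{4}&xa2biycj&0&-a2\\
&xaib2ycj&b2-bi&ai-bi+b2\\
&xaicjyb2&b2-ci+cj&0\\\hline
A_{5}&xa2bicyj&0&a2\\
&xaib2cyj&b2-bi&bi-ai-b2\\
&xaic2byj&ci-c2&ai-ci+c2\\\hline
B&xaiy2bjc,\ xaiyjc2b,\ xaicjy2b&ai&0\\
&xaiyjb2c,\ xaib2yjc&-ai&0\\
&xa2biyjc&a2&0
\end{array}
\]
\caption{}\label{tab}
\end{table}

\begin{Lemma}\label{value}
\begin{enumerate}
\item For a reduced balanced $\Z/4$-valued weight of type $(0,0)$, $\Phi_{\omega}(z_{1})=2(h_{4}+h_{B})$.
\item For $\omega$ as in Lemma \ref{mod2} {\rm(1)}, $\Phi_{\omega}(z_{1})=H(a2)+H(b1)$.
\item For every $\omega\in K_{0}$, $\Phi_{\omega}(z_{1})=0$.
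\end{enumerate}
\end{Lemma}

\begin{proof}
First let $\omega$ be reduced and invariant under the relabelling $\varrho=(123)$. Let $\bar z$ be the average of $z_{0}$ under $\varrho$. Since $\eta+\varrho\eta+\varrho^{2}\eta=0$, we have $\Phi_{\omega}(\bar z+\eta)-\Phi_{\omega}(\bar z)=-\cB_{\omega}(\eta,\varrho\eta)$. Therefore
\begin{equation}\label{TQ}
\Phi_{\omega}(z_{1})=\cB_{\omega}(z_{0}-\bar z,\eta)-\cB_{\omega}(\eta,\varrho\eta).
\end{equation}
In the coordinates $\xi$,
\begin{equation}\label{zbar}
3(z_{0}-\bar z)=[xa,b2]-[xa,b3]+[yb,a1]-[yb,a3].
\end{equation}
Relabel each of these four terms to $[xa,b2]$. The first term of \eqref{TQ} becomes
\[
\sum_{\beta}n(\beta)\bigl\{\Theta(\beta2)-\Theta(\beta3)+\hat\Theta'(\beta2)-\hat\Theta'(\beta1)\bigr\},
\]
where the hat refers to the weight transformed by $(xy)(ab)$.

(1) By Table \ref{tab}, the coefficients in this sum of the values at $(++)$, $(+-)$, $(-+)$, $(--)$ are
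\[
\begin{array}{lll}
A_{1}:(-7,1,-1,7),&A_{2}:(1,1,3,6),&A_{3}:(1,1,-3,3),\\
A_{4}:(2,4,1,7),&A_{5}:(1,2,0,-1),&B:(1,-2,1,1).
\end{array}
\]
Modulo $4$ the sum is therefore
\[
3h_{2}+2h_{3}+2h_{5}+3h_{B}+u_{2}+2u_{3}+2u_{4}+u_{5}+2v_{1}+3v_{2}+2v_{3}+v_{4}+3v_{5}+v_{B}.
\]
Eliminate $3h_{2}+2h_{3}+2h_{5}$ by \eqref{hh}, eliminate $v_{1},v_{5}$ by \eqref{uv}, and use \eqref{tors}. The result is $2(h_{4}+h_{B}+u_{3})$. The table also gives
\[
\cB_{\omega}(\eta,\varrho\eta)=81\,\cB_{\omega}(\theta_{b2},\theta_{b3}^{\circ})=9(21u_{1}+9u_{2}+12u_{3}+12u_{4}+9u_{5}+9u_{B}),
\]
which is $2u_{3}$ modulo $4$ by \eqref{uv}. This proves (1).

(2) Here the table gives
\begin{gather*}
\Theta(b2)=H(b2),\qquad\Theta(bi)=H(bj),\qquad\Theta(ci)=H(ai)+H(bj),\\
\Theta'(ai)=H(ci),\quad\Theta'(bi)=H(aj),\quad\Theta'(ci)=H(ai),\quad\Theta'(b2)=\Theta'(c2)=H(a2),
\end{gather*}
and the remaining values are zero. It also gives $\cB_{\omega}([xa,b2],[x1,b2])=H(a2)+H(b1)$. The exchange preserves $H$ and the colour change transposes it. So these formulae determine the pairing of $\theta_{e}$ with every difference of unit vectors.

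As $\ell_{\omega}(\theta_{e})=0$, we may replace $\eta$ by $\theta_{a1}+\theta_{a2}+\theta_{b1}+\theta_{b2}$. Write the two summands of $\theta_{e}$ as differences $p-q$ and $p'-q'$ of unit vectors. Since $\Phi_{\omega}$ vanishes at unit vectors,
\[
\Phi_{\omega}(z_{0}+\theta_{e})=\cB_{\omega}(\theta_{e},z_{0}-q)+\cB_{\omega}(p'-q',p-q').
\]
For $e=a1,a2,b1,b2$ this equals, respectively,
\[
H(a1)+H(b2),\qquad H(a2),\qquad H(b1),\qquad H(a2)+H(b1).
\]
The pairings between the four $\theta_{e}$ vanish, except for
\[
\cB_{\omega}(\theta_{b2},\theta_{a1})=H(c1)+H(b3),\qquad\cB_{\omega}(\theta_{a2},\theta_{b1})=H(c1)+H(a3).
\]
The total is $H(a1)+H(b2)+H(c3)=H(a2)+H(b1)$.

(3) For $\omega\in K_{0}$, $\Phi_{\omega}(z)$ depends only on $z$ modulo $2W$. So a weight in $K_{0}$ supported on $G^{1}$ or $G^{2}$ vanishes at $z_{1}$, by Lemma \ref{one} and the colour change. By Lemma \ref{bip} we may assume that $\omega$ is reduced.

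Its part of type $(1,1)$ is zero by Lemma \ref{mod2} (1). For type $(0,0)$, apply (1) to the $\Z/4$-valued weight $2\omega$. In type $(1,0)$, the colour change of Lemma \ref{mod2} (2) gives
\[
B=g(\pi_{3}),\quad A_{2}=g(\pi_{2}),\quad A_{4}=g'(\pi_{1}),\quad A_{3}=A_{2}+A_{4},\quad A_{1}=A_{5}=0.
\]
The table shows that $\Theta(\beta1)+\Theta(\beta2)=g(b),0,g(c)$ for $\beta=a,b,c$, and that the hatted terms add up to $g(b)$. So the two terms of \eqref{TQ} are $g(b)+g(b)=0$ and $g(c)+g(c)=0$. Type $(0,1)$ follows because $*$ fixes $\xi(z_{1})$.
\end{proof}

Let $\hat z$ be the average of $z_{1}$ under both groups of cyclic relabellings. For $\omega\in K$ of type $(0,0)$ put
\[
\nabla(\delta)=\cB_{\omega}(z_{1}-\hat z,\delta),\qquad\kappa=h_{2}+h_{4}+u_{2}+v_{2},\qquad\epsilon=h_{1}+h_{3}+h_{4}.
\]
Let $\zeta$ be the part of type $(0,1)$ of $[x1,y3]+[x3,y1]$, and let $\varsigma=([xa,y2]+[x2,ya])^{\circ}$.

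\begin{Lemma}\label{grad}
If $\omega\in K$ has type $(0,0)$ and $u_{2}=u_{4}$, then
\begin{gather*}
\nabla((\theta''_{a2})^{\circ})=\epsilon,\qquad\nabla(\theta_{a2}^{\circ})=\epsilon+h_{6},\qquad\nabla((\theta'_{a2})^{\circ})=\epsilon+h_{6}+\kappa,\\
\nabla(\theta_{c2}^{\circ})=\epsilon+h_{6}+u_{6}+u_{2}+v_{2},\qquad\nabla(\zeta)=\kappa+u_{1}+u_{2},\qquad\nabla(\zeta^{*})=\kappa+v_{1}+v_{2}.
\end{gather*}
If $\omega$ is the indicator of the shapes $A_{1},A_{3},A_{5}$, then $\nabla(\varsigma)=1$. All seven vectors are annihilated by $\ell_{\omega'}$ for every $\omega'\in K$.
\end{Lemma}

\begin{proof}
The last assertion follows from Lemmas \ref{bip} and \ref{mod2}, since $\ell$ respects types. For the rest we decompose $\omega$ by Lemma \ref{bip}.

Let $\omega$ be reduced, and put $t=u_{1}+u_{2}+v_{1}+v_{2}$. By Table \ref{tab} and Lemma \ref{mod2} (3), the parts of $\Theta$ and $\Theta'$ with zero row and column sums have the following entries in rows $a,b$ and columns $1,2$:
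\[
\Theta^{\circ}:\begin{pmatrix}\epsilon+v_{2}&v_{2}\\u_{2}&0\end{pmatrix},\qquad
(\Theta')^{\circ}:\begin{pmatrix}\epsilon+v_{2}+t&v_{2}\\\kappa+u_{2}+t&0\end{pmatrix}.
\]
By \eqref{zbar}, $\cB_{\omega}(z_{0}-\bar z,\cdot)$ takes on $\theta_{a2}^{\circ}$, $\theta_{c2}^{\circ}$, $(\theta_{a2}')^{\circ}$ the values
\begin{gather*}
\Theta^{\circ}(a3)=\epsilon,\qquad\Theta^{\circ}(c3)+v_{2}=\epsilon+u_{2}+v_{2},\qquad(\Theta')^{\circ}(a3)=\epsilon+t.
\end{gather*}
The same matrices show that $\cB_{\omega}(\eta,\cdot)$ takes the values $0,0,\kappa+t$. This gives the first four formulae.

Put $\zeta_{\nu}=[x\nu',y\nu'']+[x\nu'',y\nu']$, where $\{\nu,\nu',\nu''\}=\{1,2,3\}$. Modulo $2$ we may replace $[x\nu',y\nu'']$ by $\sum_{\beta}[x\nu',\beta\nu'']$. The cycles in the table then give
\[
\cB_{\omega}([xa,b2],\zeta_{1}+\zeta_{2})=\kappa+u_{1}+u_{2},\qquad\cB_{\omega}([xa,b2],\zeta_{1}+\zeta_{3})=0.
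\]
With \eqref{zbar} this yields $\nabla(\zeta)$, and the colour change yields $\nabla(\zeta^{*})$.

For the indicator of $A_{1},A_{3},A_{5}$, the same count shows that
\[
\cB_{\omega}([xa,b2],[x\beta,y\nu]+[x\nu,y\beta])=1
\]
exactly when $\beta\nu$ is disjoint from $b2$. This weight is invariant under all automorphisms. So $\cB_{\omega}(\eta,\varsigma)=0$, and \eqref{zbar} gives $\nabla(\varsigma)=1$.

Now let $\omega$ be supported on $G^{1}$. On $G^{1}$ the vectors $\theta''_{e},\zeta,\zeta^{*}$ vanish, while $\theta_{e}$ and $\theta'_{e}$ are $\pm[xy,e]$. For disjoint $e,e'$, six cycles of shape $A_{6}$ meet $e$ before $e'$, and each of the four parity classes occurs an odd number of times among them. So $\cB_{\omega}$ vanishes on the span of the $[xy,e]$.

Consequently $\nabla([xy,e])$ is the change in $\Phi_{\omega}$ when $xy$ is moved across $e$. By Lemma \ref{one} this is $h_{6}$, $h_{6}+u_{6}$, $0$ for $e=a2,c2,b1$. By the colour change, the last value shows that the summand on $G^{2}$ contributes nothing to $\nabla((\theta''_{a2})^{\circ})$. The other five vectors in the displayed formulae vanish on $G^{2}$.
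\end{proof}

\begin{Proposition}\label{key}
Let $\omega$ be a balanced $\Z/4$-valued weight with $\cB_{\omega}(2z_{1},\cdot)=0$. Then $\Phi_{\omega}(z_{1})=0$. If $2\omega\ne0$, then $u_{1}-u_{6}$ is odd for the part of $\omega$ of type $(0,0)$.
\end{Proposition}

\begin{proof}
By \eqref{double} the reduction $\bar\omega$ lies in $K_{0}$, so it has type $(0,0)$ by Lemma \ref{lift}. Write $\omega=\omega_{0}+2\omega_{1}$, where $\omega_{0}$ has type $(0,0)$ and $\omega_{1}\in K$ has no part of that type. For $\delta$ with no part of type $(0,0)$, the hypothesis says that $\nabla(\delta)=\ell_{\omega_{1}}(\delta)$, where $\nabla$ refers to $\bar\omega$. So all the values in Lemma \ref{grad} vanish. For $\bar\omega$ this means
\[
\epsilon=h_{6}=\kappa=0,\qquad u_{6}=u_{2}+v_{2},\qquad u_{1}=u_{2},\qquad v_{1}=v_{2}.
\]
The hypothesis is invariant under $*$, so also $v_{0}=u_{2}+v_{2}$ and $h_{0}+u_{0}+v_{0}=0$. With Lemma \ref{lift} we obtain
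\[
u_{1}=u_{2}=v_{1}=v_{2}=h_{2}=h_{4},
\]
and $\bar\omega$ is reduced.

If $u_{1}=0$, then $\bar\omega$ is a multiple of the indicator of $A_{1},A_{3},A_{5}$, and $\nabla(\varsigma)=0$ forces $\bar\omega=0$. This proves the second assertion. It also shows that there is at most one nonzero $\bar\omega$. Hence $\bar\omega^{*}=\bar\omega$, and $\omega-\omega^{*}$ is twice an element of $K_{0}$.

By Lemma \ref{bip} and Lemma \ref{value} (3), we may subtract twice an element of $K_{0}$ and assume that $\omega$ is reduced. Since $h_{B}\equiv h_{2}\equiv h_{4}\pmod2$, Lemma \ref{value} (1) gives $\Phi_{\omega_{0}}(z_{1})=0$.

Finally, $\omega_{1}-\omega_{1}^{*}\in K_{0}$. So the parts of $\omega_{1}$ of types $(0,1)$ and $(1,0)$ have equal values at $z_{1}$. The part of type $(1,1)$ has a symmetric matrix $H$, so its value $H(a2)+H(b1)$ is zero.
\end{proof}

\section{Vanishing of the second coefficients}

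In this section we find a zero of $\Phi$. We write $\Z_{2}$ for the $2$-adic integers and $\Z_{(2)}=\Z_{2}\cap\Q$.

\begin{Lemma}\label{2adic}
There is $z_{2}\in z_{1}+2W\otimes\Z_{2}$ with $\Phi(z_{2})=0$ in $M\otimes\Z_{2}$.
\end{Lemma}

\begin{proof}
Tensor everything with $\Z_{2}$. Put $\lambda=\cB(2z_{1},\cdot)$, and let $X$ be the group of homomorphisms $M\to\Q_{2}/\Z_{2}$ annihilating $\lambda(W)$. Let $m_{0}\in M$ represent the functional $u_{1}-u_{6}$. By \eqref{tors}, $4m_{0}=0$. By Proposition \ref{key}, an element of $X$ of order $4$ takes a value of order $4$ on $m_{0}$. Hence $4X=0$, and all of $X$ annihilates $\Phi(z_{1})$.

If $2X=0$, put $M_{1}=M$. Otherwise choose $\omega\in X$ of order $4$. Then $M=\langle m_{0}\rangle\oplus\ker\omega$. By \eqref{double}, $\Phi_{\omega}$ vanishes on all of $z_{1}+2W$, because the reduction of $\omega$ lies in $K_{0}$. In this case put $M_{1}=M/\langle m_{0}\rangle$. In either case it is enough to find a zero in $M_{1}$.

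The image $J$ of $\lambda$ in $M_{1}$ contains $\Phi(z_{1})$ and $2M_{1}$. By \eqref{double} it contains every $\cB(\delta,\delta)$. Suppose that $\Phi(z_{1}+2\delta)=-2^{k}\lambda(\delta')$ with $k\ge0$. Then \eqref{double} gives
\[
\Phi\bigl(z_{1}+2(\delta+2^{k}\delta')\bigr)=2^{k+2}\cB(\delta,\delta')+2^{2k+1}\cB(\delta',\delta')\in2^{k+1}J.
\]
Start with $\delta=0$ and $k=0$, and pass to the limit.
\end{proof}

Let $\Sigma$ be the group generated by the relabellings $(ab)$ and $(12)$.

\begin{Lemma}\label{odd}
A $\Sigma$-invariant balanced rational weight is zero. Moreover $\Phi(0)=0$ in $M\otimes\Z[\frac12]$.
\end{Lemma}

\begin{proof}
Let $\omega$ be balanced and $\Sigma$-invariant, with values in a $\Z[\frac12]$-module. Regard each function as a $3\times3$ matrix indexed by the positions of $c$ and of $3$. An alternating function is now zero. Put
\[
N_{1}=\begin{pmatrix}0&0&0\\1&-1&0\\-1&1&0\end{pmatrix},\qquad N_{2}=\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix}.
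\]
By \eqref{alt} and \eqref{mid}, $A_{0},A_{6}$ are multiples of $N_{1}$ and $B,B'$ are multiples of $N_{2}$, all annihilated by $3$. The first row of $A_{1}$ is zero and its columns add up to zero. We have $A_{5}(i,\cdot)=p_{i}(1,-1,0)$ with $2p_{2}=p_{1}+p_{3}$. By \eqref{alt} and \eqref{2a}, $A_{2}+A_{4}=sN_{1}$ for some $s$, and
\begin{equation}\label{rel}
\sigma A_{5}-\tau_{12}A_{1}=(1-\tau_{12})A_{2}+(\sigma-1)A_{4}.
\end{equation}
By \eqref{3a}, the first row of $A_{2}$ has the form $(0,-t,t)$.

Suppose that the exchange negates $\omega$. Then $(1-r)A_{4}=sN_{1}$, and taking traces gives $s=0$. So $A_{4}=-A_{2}=tN_{2}$. Also $p_{1}=p_{2}=p_{3}$. The first row of \eqref{rel} gives $p_{1}=t$, and its column sums give $3t=0$. Over $\Q$ it follows that $\omega=0$.

Suppose that the exchange fixes $\omega$. Then $(1+r)A_{4}=sN_{1}$ and $A_{4}(3,3)=A_{2}(1,1)=0$. The diagonal entries give $s=0$, so $A_{2}=A_{4}=0$. Also $p_{3}=-p_{1}$, and the first row of \eqref{rel} gives $p_{1}=0$. Hence $A_{1}=A_{3}=A_{5}=0$. Over $\Q$ again $\omega=0$.

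The element $\Phi(0)$ is invariant under all automorphisms. By averaging, it suffices to prove $\Phi_{\omega}(0)=0$ for the weights of the last paragraph. For these, the restriction $\omega^{1}$ to $G^{1}$ is balanced. Indeed, triples of points in $K_{3,3}$ receive equal contributions from $G^{1}$ and $G^{2}$, and points on $xy$ can be eliminated by the vertex relation at $x$.

Now $\Phi_{\omega^{1}}(0)$ is unchanged if we average $\omega^{1}$ under the automorphism $(cy)$ of $G^{1}$. The average has $A_{6}=pN_{1}$ for some $p$, and $B=-pN_{2}$ by \eqref{3b}. Its values on $xa3b1c2y$ and $xa3b1y2c$ are $-p$ and $p$. These cycles are interchanged by $(cy)$, so $p=0$. The same holds for $G^{2}$.
\end{proof}

\begin{Lemma}\label{rat}
Every balanced rational weight is a linear combination of the following, listed in the order $A_{0},\dots,A_{6},B,B'$:
\begin{align*}
E_{1}&=\sgn\pi\sgn\rho\,(0,2,-1,-4,-1,2,0,-3,-3),\\
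E_{2}&=\sgn\pi\sgn\rho\,(-2,0,3,0,-3,0,2,3,-3),\\
E_{3}&=\sgn\rho\,(0,0,-1,2,1,-2,0,-1,1),\\
E_{4}&=\sgn\pi\,(0,2,-1,-2,1,0,0,-1,1).
\end{align*}
\end{Lemma}

\begin{proof}
Decompose under the relabelling group $S_{3}\times S_{3}$. By Lemma \ref{odd} and the colour change, we may assume that the black factor acts by the sign character.

If the white factor acts trivially, \eqref{tors} gives $v_{0}=v_{5}$ and \eqref{Psi} gives $v_{0}=-v_{5}$. Then \eqref{uv} leaves only the multiples of $E_{4}$.

If it acts by the sign character, \eqref{2e}, \eqref{3e}, \eqref{Psi} and the cycles through the path $a1b2$ give
\begin{gather*}
3A_{1}+3A_{5}+2(A_{2}+A_{3}+A_{4})=0,\qquad3A_{2}+2(A_{3}+A_{4}+A_{5})+3A_{6}=3B,\\
A_{1}+A_{2}-A_{3}-A_{4}+2B'=0,\qquad3(A_{0}+A_{6})+2(A_{1}+A_{5})+A_{2}+A_{4}+B+B'=0.
\end{gather*}
With their images, these equations leave only the span of $E_{1}$ and $E_{2}$.

In the remaining case each function has the form $\sgn\pi\sum t_{i}g(\rho_{i})$, for a fixed $g$ with sum zero. Denote it by $(t_{1},t_{2},t_{3})$ modulo $(1,1,1)$. By \eqref{alt} and \eqref{mid}, $B=B'=0$, the functions $A_{0},A_{1},A_{6}$ are multiples of $(1,0,-1)$, and $A_{3}+A_{4}=A_{2}+A_{5}$. By \eqref{3e},
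\[
5A_{2}=-(7+3\tau_{23})A_{5}-(4+\tau_{23})A_{6}.
\]
Write $A_{6}=5q(1,0,-1)$.

If the exchange fixes $\omega$, then $A_{5}=5p(1,-1,0)$ and $A_{4}=r^{-1}A_{2}$. So $A_{3}=p(-12,-1,13)+q(-6,-3,9)$, and $\tau_{23}A_{3}=-A_{3}$ gives $q=-2p$. Then \eqref{2b} gives $A_{1}=A_{6}$, and $\Psi=20p(g(2)-g(3))$. As $\Psi$ must vanish, $p=0$.

If the exchange negates $\omega$, then $A_{1}=0$, $A_{5}=5p(0,0,1)$ and $A_{4}=-r^{-1}A_{2}$. So $A_{3}=p(-3,-10,-2)+q(-4,5,-1)$, and $\tau_{23}A_{3}=A_{3}$ gives $4p=3q$. But \eqref{2b} gives $p=2q$. In both cases $\omega=0$.
\end{proof}

\begin{Proposition}\label{zero}
There is $f\in{\rm SE}(G)$ with $a_{2}(f(\gamma))=0$ for every $\gamma\in\Gamma_{8}$.
\end{Proposition}

\begin{proof}
Let $U$ be the $\Z_{(2)}$-span of $\theta_{a2}^{\circ}$, $(\theta_{a2}')^{\circ}$, $\zeta$ and $\zeta^{*}$. Let $\Omega$ be the module of balanced $\Z_{(2)}$-valued weights. These have type $(0,0)$ by Lemma \ref{rat}, so vectors of different types are orthogonal for them. The generators of $U$ of any one type are fixed by a conjugate of $\Sigma$. By Lemma \ref{odd}, it follows that $\cB_{\omega}(U,U)=0$ for all $\omega\in\Omega$.

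Write $\omega\in\Omega$ as $\frac12\sum y_{i}E_{i}$. Integrality forces $y_{i}\in\Z_{(2)}$ and $\sum y_{i}$ even. Modulo $2$ we have
\begin{gather*}
u_{1}=v_{1}=0,\quad u_{2}=u_{4}=y_{3},\quad v_{2}=y_{4},\quad A_{0}=A_{6}=\kappa=y_{2},\\
h_{1}=y_{1}+y_{4},\quad h_{3}=y_{3}+y_{4},\quad h_{2}+h_{4}=y_{1}.
\end{gather*}
If $\nabla$ vanishes on $U$, Lemma \ref{grad} gives in turn $\kappa=0$, $u_{2}=v_{2}=0$, $y_{1}=0$ and $h_{4}=0$. So $\omega\in2\Omega$. Therefore, for each $z\in z_{1}+2W$, the map
\[
U\longrightarrow{\rm Hom}(\Omega,\Z_{(2)}),\qquad\delta\longmapsto(\omega\mapsto\cB_{\omega}(z,\delta))
\]
is surjective.

Choose $z\in\cW$ very close $2$-adically to the point $z_{2}$ of Lemma \ref{2adic}. For $\delta\in U$ and $\omega\in\Omega$ we have $\Phi_{\omega}(z+\delta)=\Phi_{\omega}(z)+\cB_{\omega}(z,\delta)$. So there is a $2$-adically small $\delta\in U$ for which all these values vanish. Put $z_{3}=z+\delta$. Then $\Phi(z_{3})$ is a torsion element of $M\otimes\Z_{(2)}$ which is divisible by a high power of $2$, and hence it is zero.

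Choose an odd integer $k$ with $kz_{3}\in\cW$. Choose a multiple $k'$ of the order of the odd torsion of $M$ such that $kk'$ is $2$-adically very close to $1$. By Lemma \ref{odd}, $\Phi$ is homogeneous of degree two after inverting $2$. So $\Phi(kz_{3})$ and $\Phi(kk'z_{3})$ are torsion elements. The odd part of the latter is $k'^{2}$ times that of the former, and so vanishes. Its $2$-primary part vanishes by continuity. Thus $kk'z_{3}\in\cW$ is a zero of $\Phi$.
\end{proof}

\section{Realization of Hamiltonian knots}

We use the following facts from \cite{G01,H00}. A $C_{k}$-move is surgery along a tree clasper with $k+1$ leaves, each encircling one strand. It does not affect a knot which misses one of these strands. Two knots are related by $C_{k}$-moves if and only if their Vassiliev invariants of order less than $k$ agree.

In particular, knots with equal $a_{2}$ are $C_{3}$-equivalent, and modulo $C_{4}$-moves they differ by an integer. A tree with four leaves groups them into two pairs. The corresponding $C_{3}$-move changes this integer by $\pm1$ if the pairs do not interlace on the knot, and by $0$ if they do, as follows from the IHX relation. The sign depends only on the tree diagram, and is reversed by a half twist.

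\begin{Lemma}\label{C3}
The changes produced by $C_{3}$-moves on $f(G)$ generate $\Z^{\Gamma_{8}}$.
\end{Lemma}

\begin{proof}
Work in the quotient by these changes. Putting the leaves on the edges of a path of length four shows that the cycles through such a path add up to zero.

Put the leaves on the edges of $3xa$ and $yb2$, pairing $3x$ with $b2$ and $xa$ with $yb$. The pairs fail to interlace only if the cycle traverses both paths in the directions written. The only such cycle is $xa1yb2c3$. So all cycles of shapes $A_{2}$ and $A_{4}$ vanish. The path $c3xa1$ lies on one cycle of each of the shapes $A_{2},A_{3},A_{4}$, and the path $2c3xa$ on one of each of $A_{1},A_{2},A_{3}$. So the shapes $A_{3},A_{1},A_{5}$ vanish as well.

The paths of length four containing $xy$ now give $A_{6}(\pi;\rho)=\sgn\pi\sgn\rho\cdot t$ for a single element $t$. The path $xa1b2$ gives $B(\pi;\rho)=-\sgn\pi\sgn\rho\cdot t$, and the path $1axc3$ gives $2t=0$. Exactly three cycles contain the path $axy3$ and the edge $b1$, and all three have shape $A_{6}$. A suitable tree on these four edges changes each of them by $\pm1$. Hence $t=0$. The shapes $A_{0}$ and $B'$ follow by the exchange.
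\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
By Lemma \ref{C3} we may assume that $f(\gamma)$ is $C_{4}$-equivalent to $K_{\gamma}$ for every $\gamma\in\Gamma_{8}$.

Fix $\gamma$. It has three consecutive vertices $p,q,p'$ in $K_{3,3}$. Delete $q$ and $p'$ to get a path with five edges and end vertex $p$. Since $p$ and $p'$ are not adjacent, $\gamma$ is the only Hamiltonian cycle through this path.

Given a $C_{4}$-move on the knot $f(\gamma)$, slide its five leaves along the knot, one onto each of these five edges. By general position the clasper misses the rest of $f(G)$. The resulting surgery performs the move on $f(\gamma)$ and changes no other Hamiltonian knot. Finitely many such surgeries turn $f(\gamma)$ into $K_{\gamma}$. We do this for each $\gamma$ in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Apply Theorem \ref{real} to the embedding of Proposition \ref{zero}, with every $K_{\gamma}$ trivial.
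\end{proof}

\section{Rectilinear spatial embeddings of $K_{3,3,1,1}$}

An embedding is {\it rectilinear} if every edge is a line segment. A polygon with six edges is either trivial or a trefoil \cite{Ne91}, so it has $a_{2}=0$ or $1$. Theorem \ref{main1} therefore locates the Hamiltonian knot found in \cite{HN14} more precisely.

\begin{Corollary}
For a rectilinear $f\in{\rm SE}(G)$,
\[
\sum_{\gamma\in\Gamma_{8}'}a_{2}(f(\gamma))\ge1+\sum m(\gamma),
\]
where the last sum is over the knotted $6$-cycles. In particular, $a_{2}(f(\gamma))>0$ for some Hamiltonian cycle $\gamma$ on which $x$ and $y$ are not antipodal.
\end{Corollary}

Theorem \ref{main2} shows that the last conclusion fails without the rectilinear hypothesis.

\end{document}
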